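\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cor}[2]{\langle\!\langle\, #2 \,\rangle\!\rangle_{#1}}
\newcommand{\inv}[2]{\langle\, #2 \,\rangle_{#1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ga}{\gamma_{\alpha}}
\newcommand{\gua}{\gamma^{\alpha}}
\newcommand{\gb}{\gamma_{\beta}}
\newcommand{\gub}{\gamma^{\beta}}
\newcommand{\gm}{\gamma_{\mu}}
\newcommand{\gn}{\gamma_{\nu}}
\newcommand{\Mi}[1]{(M^{-1})^{#1}}
\newcommand{\p}{\partial}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\title{A short proof of the Liu--Wang criterion for the vanishing of the
genus-2 G-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Liu and X.~Wang proved that the genus-2 G-function of a semisimple
cohomological field theory is zero when certain invariants of genus at most 2
are zero. We give a short proof, in which a count of descendant levels replaces
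almost all of their calculations. The argument also shows that, given their
genus-1 condition, their other two conditions are necessary.
\end{abstract}

This paper concerns the genus-2 descendant potential $F_2$ of a semisimple
cohomological field theory. Dubrovin and Zhang \cite{DZ01} derived a formula
for $F_2$ in canonical coordinates from the Virasoro constraints, which were
established in genus 2 by X.~Liu \cite{L07}. Dubrovin, S.~Liu and Zhang
\cite[Theorem 1.1]{DLZ} then split off from this formula a part that can be
written in flat coordinates:
\begin{equation}\label{eq:dec}
F_2=F_2'+G^{(2)},\qquad F_2'=\sum_{p=1}^{16}c_pQ_p .
\end{equation}
The $c_p$ are constants, and each $Q_p$ is assembled from correlation
functions of genus 0 and 1 according to a graph. The remainder $G^{(2)}$, for
which \cite{DLZ} gives a long expression in canonical coordinates, is the
{\bf genus-2 G-function}. It was conjectured in \cite{DLZ} to vanish for $ADE$
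singularities and for $\mathbb{P}^1$-orbifolds of $ADE$ type. Fu, S.~Liu, Zhang
and Zhou \cite{FLZZ} proved this for $A_n$ singularities by residue
calculations.

X.~Liu and X.~Wang \cite{LW1} found a general criterion, from which they
deduced the conjecture for all $ADE$ singularities. Let $\HH$ be the state
space of the theory, $\eta$ its pairing, and $\gamma_1,\dots,\gamma_N$ a basis
in which $\gamma_1$ is the unit. Greek indices are raised with $\eta$ and are
summed when repeated. The criterion asks that, for all $k\geq1$ and all
$\alpha_1,\dots,\alpha_k$,
\begin{align*}
&(C1)\qquad \inv{0}{\ga\gua\gb\gub\gamma_{\alpha_1}\cdots\gamma_{\alpha_k}}=0,\\
&(C2)\qquad \inv{1}{\gamma_{\alpha_1}\cdots\gamma_{\alpha_k}}=0,\\
&(C3)\qquad \inv{2}{\gamma_{\alpha_1}\cdots\gamma_{\alpha_k}}=0
 \quad\mbox{and}\quad
 \inv{2}{\tau_1(\gamma_{\alpha_1})\gamma_{\alpha_2}\cdots\gamma_{\alpha_k}}=0.
\end{align*}
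Our aim is a new proof of the following result, \cite[Theorem 0.1]{LW1}.

\begin{thm}[Liu--Wang]\label{thm:main}
If a semisimple cohomological field theory satisfies (C1), (C2) and (C3), then
$G^{(2)}=0$.
\end{thm}

The proof in \cite{LW1} takes the coefficients of $G^{(2)}$ in canonical
coordinates one family at a time. It uses genus-1 3-point functions, the
expression of $F_2$ by rotation coefficients from \cite{L07}, and several long
eliminations. The sequel \cite{LW2} carries an additional constant through the
same calculation. We know of no other proof of the theorem.

Neither of these proofs uses the graph sum $F_2'$, and it is the graph sum that
makes our proof short. Give weight $n$ to the coordinate dual to
$\tau_n(\ga)$. Under (C2), the terms of $G^{(2)}$ with poles in the jet
variables drop out, and what is left is determined by its part of weight at
most 2. But $F_2'$ has no such part, essentially because each leg of a graph
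raises the weight by one. Nor does $F_2$, by the relations of Mumford and
Getzler. Thus the complicated coefficients of $G^{(2)}$ are never evaluated,
and the values of the $c_p$ do not matter. From \cite{DLZ} we take only the
identity \eqref{eq:dec} that defines $G^{(2)}$, the shape of the graphs, and
the part of the formula for $G^{(2)}$ reproduced in Appendix~\ref{sec:G2}. All
of this holds without (C1)--(C3).

Some ingredients are due to others. The vanishing of the terms with poles is
the easy part of \cite[Sections 2.1 and 2.2]{LW1}, and a formula equivalent to
\eqref{eq:Gij} below appears in \cite[Section 2.1]{LW2}. We prove both again.
Our estimate for the graphs extends \cite[Lemma 1.3]{DLZ}, which treats weight
0. Mumford's relation was used in \cite[Section 3]{LW1} in the opposite
direction, to verify (C1) for $ADE$ singularities.

By keeping track of a few constants we get a sharper statement. To cover
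$\mathbb{P}^1$-orbifolds, \cite{LW2} replaces (C2) by the weaker condition
\[
(C2')\qquad \inv{1}{\ga}=C\eta_{1\alpha}\ \mbox{ for a constant $C$,}\qquad
\inv{1}{\gamma_{\alpha_1}\cdots\gamma_{\alpha_k}}=0\ \mbox{ for } k\geq2 .
\]

\begin{thm}\label{thm:iff}
For a semisimple cohomological field theory satisfying $(C2')$, we have
$G^{(2)}=0$ if and only if (C1) and (C3) hold.
\end{thm}

The ``if'' part is \cite[Theorem 0.2]{LW2}, and the necessity of (C3) under
(C2) was noted in \cite{LW1}. We have not seen the necessity of (C1) stated
before.

Section~\ref{sec:prel} fixes notation and states the results that we quote.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:iff} in Section~\ref{sec:iff}.

\section{Preliminaries}\label{sec:prel}

As in \cite{LW1}, the theory has a flat unit and an Euler vector field, and
semisimplicity means that multiplication by the Euler vector field has
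distinct eigenvalues at a generic point of $\HH$.

\subsection{Weights and the string equation}

The genus-$g$ potential $F_g$ is a series in the variables $t_n^\alpha$,
$n\geq0$. Its partial derivatives are the correlation functions
$\cor{g}{\tau_{n_1}(\gamma_{\alpha_1})\cdots\tau_{n_k}(\gamma_{\alpha_k})}$,
which are called {\it primary} if all $n_i=0$. We put $x=t_0^1$, and write
$f|_\HH$ for the result of setting $t_n^\alpha=0$ for all $n\geq1$.

We regard every function as a formal series in the $t_n^\alpha$ with $n\geq1$,
whose coefficients are functions of $t_0$ near a semisimple point. (If the
potentials are only formal, take the coefficients in a suitable finite
extension of the field of fractions of $\mathbb{C}[[t_0]]$.) Give $t_n^\alpha$
{\it weight} $n$, and write $f=O(k)$ if $f$ has no terms of weight less than
$k$. Put
\[
\Phi=\cor{0}{\ga\gua\gb\gub},\qquad \varphi=\Phi|_\HH,\qquad
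\varphi_\mu=\frac{\p\varphi}{\p t_0^\mu},\qquad
\varphi_{\mu\nu}=\frac{\p^2\varphi}{\p t_0^\mu\p t_0^\nu}.
\]
Then (C1) says that $\varphi$ is constant, (C2) says that all primary genus-1
correlation functions are $O(1)$, and (C3) says that $F_2=O(2)$. For the last
assertion, note that the constant term of $F_2$ is
$\frac12\inv{2}{\tau_1(\gamma_1)}$ by the dilaton equation.

The operator
\[
D=\sum_{n\geq0}t_{n+1}^\alpha\frac{\p}{\p t_n^\alpha}
\]
raises weights by one and commutes with each $\p/\p t_0^\alpha$. The string
equation reads
\[
\p_xF_0=DF_0+\tfrac12\eta_{\alpha\beta}t_0^\alpha t_0^\beta,\qquad
\p_xF_1=DF_1+\mbox{constant}.
\]
Hence
\begin{equation}\label{eq:string}
\p_xf=Df
\end{equation}
whenever $f$ is a primary correlation function of genus 0 with at least three
insertions, or of genus 1 with at least one. Define
\[
w^\alpha=\cor{0}{\gamma_1\gua},\qquad M_{\alpha\beta}=\cor{0}{\gamma_1\ga\gb}.
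\]
Differentiating the string equation gives
\begin{equation}\label{eq:M}
M_{\alpha\beta}=\eta_{\alpha\beta}+D\cor{0}{\ga\gb},\qquad\mbox{so that}\qquad
\Mi{\alpha\beta}=\eta^{\alpha\beta}+O(1).
\end{equation}
It also gives $w^\alpha=t_0^\alpha+D\cor{0}{\gua}$, hence
$w^\alpha_x=\delta^\alpha_1+Dw^\alpha$ and $w^\alpha_{xx}=D^2w^\alpha$.
Therefore
\begin{equation}\label{eq:jets}
w^\alpha=t_0^\alpha+O(1),\qquad
w^\alpha_x=\delta_1^\alpha+t_1^\alpha+O(2),\qquad
w^\alpha_{xx}=t_2^\alpha+O(3).
\end{equation}
A function on $\HH$ is evaluated at $w$ by Taylor expansion around $t_0$.

\subsection{Topological recursion relations}

The relations below come from the cohomology of $\overline{\mathcal M}_{1,1}$,
$\overline{\mathcal M}_{2,1}$ and $\overline{\mathcal M}_{2,2}$, so they hold in
every cohomological field theory. The second is due to Mumford \cite{M} and the
third to Getzler \cite{Ge}; all three are written out in full in
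\cite[Section 2]{L02}.
\begin{align}
\cor{1}{\tau_1(\gm)}&=\tfrac1{24}\cor{0}{\gm\gb\gub}
  +\cor{0}{\gm\gub}\cor{1}{\gb},\label{eq:trr1}\\
\cor{2}{\tau_2(\gm)}&=\tfrac1{960}\cor{0}{\gm\ga\gua\gb\gub}
  +R_\mu+S_\mu,\label{eq:mumford}\\
\cor{2}{\tau_1(\gm)\tau_1(\gn)}&=\tfrac1{576}\cor{0}{\gm\gn\ga\gua\gb\gub}
  +R_{\mu\nu}+S_{\mu\nu}.\label{eq:getzler}
\end{align}
Here $R_\mu,R_{\mu\nu},S_\mu,S_{\mu\nu}$ are polynomials in correlation
functions. Every monomial of $R_\mu$ and $R_{\mu\nu}$ contains a primary genus-1
factor. Every monomial of $S_\mu$ and $S_{\mu\nu}$ contains a genus-2 factor
whose insertions are primary, except for at most one $\tau_1$.

\subsection{The sixteen graphs}\label{sec:graphs}

We recall the following from \cite[Section 1]{DLZ}. The graphs are connected
stable graphs of genus 2, and we do not count legs as half-edges. A vertex of
genus $g$ with $l$ legs and with half-edges labeled $\alpha_1,\dots,\alpha_m$
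contributes the factor
\[
\p_x^l\,\cor{g}{\gamma_{\alpha_1}\cdots\gamma_{\alpha_m}}.
\]
An edge whose halves are labeled $\alpha,\beta$ contributes $\Mi{\alpha\beta}$,
and all labels are summed.

The graphs of $Q_1,\dots,Q_{12}$ have only genus-0 vertices. They have as many
legs as edges, and they stay connected when any one edge is cut. In particular
each vertex has at least two half-edges. A vertex with exactly two half-edges
has at least two legs, since a vertex with two half-edges and one leg
contributes $M$ and is removed \cite[Remark 1.2]{DLZ}. The only one of these
graphs with a single vertex is that of
\[
Q_1=\cor{0}{\gamma_1\gamma_1\ga\gamma_{\alpha'}\gb\gamma_{\beta'}}
\Mi{\alpha\alpha'}\Mi{\beta\beta'}.
\]
A two-loop graph with $s$ vertices has $s+1$ edges, so {\it each of
$Q_2,\dots,Q_{12}$ has at least three legs}. The other four functions are
\begin{align*}
Q_{13}&=\cor{1}{\ga\gb}\cor{0}{\gamma_1\gamma_1\gamma_{\alpha'}\gamma_{\beta'}}
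 \Mi{\alpha\alpha'}\Mi{\beta\beta'},\\
Q_{14}&=\cor{1}{\gamma_1\ga\gb}\Mi{\alpha\beta},\\
Q_{15}&=\cor{0}{\gamma_1\ga\gamma_{\alpha'}\gb}\cor{1}{\gamma_1\gamma_{\beta'}}
 \Mi{\alpha\alpha'}\Mi{\beta\beta'},\\
Q_{16}&=\cor{1}{\gb}\cor{1}{\gamma_1\gamma_{\beta'}}\Mi{\beta\beta'}.
\end{align*}

\subsection{Canonical coordinates}

Let $u_1,\dots,u_N$ be canonical coordinates on $\HH$ and $\p_i=\p/\p u_i$. Then
$\gamma_1=\sum_i\p_i$ and $\eta=\sum_ih_i^2\,du_i^2$. The rotation coefficients
are $\gamma_{ij}=\gamma_{ji}=\p_jh_i/h_j$ for $i\neq j$, and $\gamma_{ii}=0$.
For distinct $i,j,k$ they satisfy
\begin{equation}\label{eq:rot}
\p_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},\qquad
(u_i-u_j)\,\p_j\gamma_{ij}+\sum_l(u_i-u_l)\gamma_{il}\gamma_{lj}=\gamma_{ij}.
\end{equation}
The genus-1 G-function $G=F_1|_\HH$ satisfies
\begin{equation}\label{eq:dG}
\p_iG=H_i-\frac1{24}\,\p_i\log(h_1\cdots h_N),\qquad
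H_i=\frac12\sum_k(u_i-u_k)\gamma_{ik}^2 .
\end{equation}
See \cite{D} and \cite{DZ98}, or the summary in \cite[Section 2.1]{DLZ}.

Evaluate the $u_i$ at $w$. The formula of \cite{DLZ} for the genus-2 G-function
has the form
\begin{equation}\label{eq:shape}
G^{(2)}=\sum_{i\neq j}
 \frac{K_{ij}\,u_{j,x}u_{i,xx}+G^{(2)}_{ij}\,u_{j,x}^3}{u_{i,x}}
 +\sum_iU_i\,u_{i,xx}+\sum_{i,j}V_{ij}\,u_{i,x}u_{j,x},
\end{equation}
where all the coefficients are functions of $u$ alone. The coefficients $K_{ij}$
and $G^{(2)}_{ij}$ are given in Appendix~\ref{sec:G2}. We need to know nothing
about $U_i$ and $V_{ij}$.

\section{Proof of the main theorem}\label{sec:main}

We first remove the poles from \eqref{eq:shape}. We then expand $F_2'$ and $F_2$
up to weight 2.

\subsection{Vanishing of the terms with poles}

Fix $i\neq j$, and put $\rho=\gamma_{ij}h_j/h_i=\p_j\log h_i$ and
$\sigma=\gamma_{ij}h_i/h_j=\p_i\log h_j$.

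\begin{lem}\label{lem:poles}
In any semisimple theory,
\begin{align}
240\,h_ih_j\,G^{(2)}_{ij}&=\gamma_{ij}\,(\p_i\p_jG-2\sigma\,\p_jG),\label{eq:Gij}\\
240\,h_i^2\,K_{ij}&=-3\,\p_i\p_jG+4\rho\,\p_iG+2\sigma\,\p_jG.\label{eq:Kij}
\end{align}
In particular, (C2) implies $G^{(2)}_{ij}=K_{ij}=0$.
\end{lem}

\noindent{\bf Proof}: Put $a_k=\p_kh_k/h_k$, $b_k=\sum_l\gamma_{kl}h_k/h_l$ and
\[
X=12\gamma_{ij}^2-\frac{h_j}{h_i}\p_i\gamma_{ij}-\frac{h_i}{h_j}\p_j\gamma_{ij}
 +\sum_k\gamma_{ik}\gamma_{jk}\frac{h_ih_j}{h_k^2}.
\]
By \eqref{eq:rot} we have $\p_jH_i=\frac12\gamma_{ij}^2$ and
\[
\p_i\p_j\log h_k=
\begin{cases}
\rho\,\gamma_{ik}h_i/h_k+\sigma\,\gamma_{jk}h_j/h_k
  -\gamma_{ik}\gamma_{jk}h_ih_j/h_k^2, & k\neq i,j,\\
(h_j/h_i)\,\p_i\gamma_{ij}+\rho\sigma-\rho a_i, & k=i,\\
(h_i/h_j)\,\p_j\gamma_{ij}+\rho\sigma-\sigma a_j, & k=j.
\end{cases}
\]
In the sum over $k$, the two terms $\rho\sigma$ complete the sums $\rho b_i$ and
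$\sigma b_j$. So \eqref{eq:dG} gives
\begin{equation}\label{eq:ddG}
24\,\p_kG=24H_k-a_k-b_k,\qquad
24\,\p_i\p_jG=X+\rho(a_i-b_i)+\sigma(a_j-b_j).
\end{equation}
In the same notation, the formulas of Appendix~\ref{sec:G2} read
\begin{align}
5760\,h_ih_j\,G^{(2)}_{ij}
 &=\gamma_{ij}\{X+\rho(a_i-b_i)+\sigma(3a_j+b_j-48H_j)\},\label{eq:Gijraw}\\
5760\,h_i^2\,K_{ij}
 &=-3X+\rho(96H_i-7a_i-b_i)+\sigma(48H_j-5a_j+b_j).\label{eq:Kijraw}
\end{align}
Eliminating $X$, $H_i$ and $H_j$ by \eqref{eq:ddG} yields \eqref{eq:Gij} and
\eqref{eq:Kij}. Under (C2) the function $G$ is constant. $\Box$

\subsection{Vanishing of $F_2'$ up to weight 2}

\begin{lem}\label{lem:graphs}
Under (C2),
\[
Q_1=D^2\varphi+O(3),\qquad Q_{14}=\tfrac1{24}D^2\varphi+O(3),
\]
and every other $Q_p$ is $O(3)$. In particular, (C1) and (C2) imply $F_2'=O(3)$.
\end{lem}

\noindent{\bf Proof}: Consider a vertex with $l$ legs and $m$ half-edges. We
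claim that its factor is
\begin{equation}\label{eq:vertex}
D^l\cor{g}{\gamma_{\alpha_1}\cdots\gamma_{\alpha_m}}.
\end{equation}
This is \eqref{eq:string} if $g=1$, or if $g=0$ and $m\geq3$. In the remaining
case $g=0$, $m=2$ and $l\geq2$. The factor is then
$D^{l-1}M_{\alpha_1\alpha_2}$, which equals \eqref{eq:vertex} by \eqref{eq:M}.

So a genus-0 vertex is $O(l)$, and by (C2) a genus-1 vertex is $O(l+1)$. It
follows that $Q_2,\dots,Q_{12}$, which have at least three legs, are $O(3)$. So
are $Q_{13}$, $Q_{15}$ and $Q_{16}$, each of which has one vertex that is $O(1)$
and another that is $O(2)$.

The single vertex of $Q_1$ and that of $Q_{14}$ are $O(2)$. Modulo $O(3)$ we may
therefore replace $M^{-1}$ by $\eta^{-1}$, which gives
\[
Q_1=D^2\Phi+O(3)=D^2\varphi+O(3),\qquad Q_{14}=D\cor{1}{\ga\gua}+O(3).
\]
Finally, differentiate \eqref{eq:trr1} along $\ga$ and $\gua$ and restrict to
$\HH$. By (C2), the result is
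$\cor{1}{\tau_1(\gm)\ga\gua}|_\HH=\frac1{24}\varphi_\mu$. Hence
\[
\cor{1}{\ga\gua}=\tfrac1{24}\,t_1^\mu\varphi_\mu+O(2)=\tfrac1{24}D\varphi+O(2),
\]
and the formula for $Q_{14}$ follows. $\Box$

\subsection{Vanishing of $F_2$ up to weight 2}

\begin{lem}\label{lem:F2}
Under (C2) and (C3),
\[
F_2=\tfrac1{960}\,t_2^\mu\varphi_\mu
 +\tfrac1{1152}\,t_1^\mu t_1^\nu\varphi_{\mu\nu}+O(3).
\]
In particular, (C1), (C2) and (C3) imply $F_2=O(3)$.
\end{lem}

\noindent{\bf Proof}: By (C3), $F_2=O(2)$. The part of $F_2$ of weight 2 is
\[
t_2^\mu\,\cor{2}{\tau_2(\gm)}|_\HH
 +\tfrac12\,t_1^\mu t_1^\nu\,\cor{2}{\tau_1(\gm)\tau_1(\gn)}|_\HH .
\]
Apply \eqref{eq:mumford} and \eqref{eq:getzler}. On $\HH$, the terms $R_\mu$ and
$R_{\mu\nu}$ vanish by (C2), and the terms $S_\mu$ and $S_{\mu\nu}$ vanish by
(C3). $\Box$

\subsection{Vanishing of $G^{(2)}$}

\begin{lem}\label{lem:detect}
Let $f=A_\alpha(w)\,w^\alpha_{xx}+B_{\alpha\beta}(w)\,w^\alpha_xw^\beta_x$, with
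$B$ symmetric. If $f=O(3)$, then $A=0$ and $B=0$.
\end{lem}

\noindent{\bf Proof}: Write $f=P(w;y,z)$ as a polynomial in
$y^\alpha=w_x^\alpha-\delta^\alpha_1$ and $z^\alpha=w^\alpha_{xx}$. If $y$ is
given weight 1 and $z$ weight 2, every monomial of $P$ has weight at most 2.
Suppose that $P\neq0$, and let $P_k$ be its nonzero homogeneous part of lowest
weight $k$. By \eqref{eq:jets}, $f=P_k(t_0;t_1,t_2)+O(k+1)$. Since $k\leq2$, this
contradicts $f=O(3)$. $\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}}: By Lemma~\ref{lem:poles}, the
first sum in \eqref{eq:shape} is zero. By the chain rule, $G^{(2)}$ then has the
form considered in Lemma~\ref{lem:detect}. By Lemmas~\ref{lem:graphs} and
\ref{lem:F2}, $G^{(2)}=F_2-F_2'=O(3)$. Hence $G^{(2)}=0$. $\Box$

\section{Proof of Theorem~\ref{thm:iff}}\label{sec:iff}

Condition $(C2')$ says that $\cor{1}{\ga}=C\eta_{1\alpha}+O(1)$. We assume it,
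and see what changes in Lemmas~\ref{lem:poles}--\ref{lem:F2}.

Now $\p_iG=C\eta(\gamma_1,\p_i)=Ch_i^2$. For $i\neq j$ this gives
\[
\p_i\p_jG=2C\gamma_{ij}h_ih_j=2\rho\,\p_iG=2\sigma\,\p_jG .
\]
So \eqref{eq:Gij} and \eqref{eq:Kij} vanish, and $G^{(2)}$ again has the form
considered in Lemma~\ref{lem:detect}.

In the proof of Lemma~\ref{lem:graphs}, a genus-1 vertex is still $O(l+1)$ unless
$l=0$ and $m=1$, which happens only in $Q_{16}$. The restriction of
\eqref{eq:trr1} to $\HH$ gains the term
$C\cor{0}{\gm\gamma_1}|_\HH=C\eta_{\mu\nu}t_0^\nu$, but this disappears after two
derivatives. So the only change in that lemma is
\[
Q_{16}=C\cor{1}{\gamma_1\gamma_1}+O(3)=C\,D^2F_1+O(3)
 =C^2\eta_{1\mu}t_2^\mu+O(3).
\]
By \cite[Theorem 1.1]{DLZ}, $c_1=0$, $c_{14}=\frac1{48}$ and $c_{16}=\frac7{10}$.
Therefore
\begin{equation}\label{eq:F2prime}
F_2'=\tfrac1{1152}\,(t_2^\mu\varphi_\mu+t_1^\mu t_1^\nu\varphi_{\mu\nu})
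 +\tfrac7{10}\,C^2\eta_{1\mu}t_2^\mu+O(3).
\end{equation}
In particular, $G^{(2)}=0$ implies $F_2=O(2)$, which is (C3). We may thus assume
(C3) for both directions of the theorem.

For Lemma~\ref{lem:F2} we use the explicit form of $R_\mu$ and $R_{\mu\nu}$ in
\cite[Section 2]{L02}. One term of $R_\mu$ is
$\frac7{10}\cor{0}{\gm\gua\gub}\cor{1}{\ga}\cor{1}{\gb}$, which restricts to
$\frac7{10}C^2\eta_{1\mu}$ on $\HH$. Each of the other terms of $R_\mu$ and
$R_{\mu\nu}$ contains one of the following:
\begin{itemize}
\item a primary genus-1 function with at least two insertions;
\item a product $\cor{0}{\gub\cdots}\cor{1}{\gb}$ whose genus-0 factor is primary
and has at least four insertions.
\end{itemize}
The former vanishes on $\HH$ by $(C2')$. The latter restricts to
$C\cor{0}{\gamma_1\cdots}|_\HH$, which is zero by \eqref{eq:string}. Hence
\[
F_2=\tfrac1{960}\,t_2^\mu\varphi_\mu
 +\tfrac1{1152}\,t_1^\mu t_1^\nu\varphi_{\mu\nu}
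 +\tfrac7{10}\,C^2\eta_{1\mu}t_2^\mu+O(3).
\]
Subtracting \eqref{eq:F2prime} gives
$G^{(2)}=\frac1{5760}t_2^\mu\varphi_\mu+O(3)$. By \eqref{eq:jets} and
Lemma~\ref{lem:detect}, it follows that
\[
G^{(2)}=\frac1{5760}\,\varphi_\mu(w)\,w^\mu_{xx}.
\]
This is zero exactly when $\varphi$ is constant, that is, when (C1) holds.
$\Box$

\vspace{30pt}
\appendix
\centerline{\bf\Large Appendix}

\section{The terms of the genus-2 G-function with poles}\label{sec:G2}

The formula of \cite[Appendix A]{DLZ}, reproduced in \cite[Appendix A]{LW1}, is
\begin{align*}
G^{(2)}={}&\sum_iG_i^{(2)}(u,u_x)\,u_{i,xx}
 +\sum_{i\neq j}G^{(2)}_{ij}(u)\frac{u_{j,x}^3}{u_{i,x}}\\
&+\frac12\sum_{i,j}P^{(2)}_{ij}(u)\,u_{i,x}u_{j,x}
 +\sum_iQ_i^{(2)}(u)\,u_{i,x}^2 .
\end{align*}
The second coefficient is given by
\begin{align*}
5760\,G^{(2)}_{ij}={}&-\frac{48\gamma_{ij}^2H_j}{h_j^2}
 +\frac{12\gamma_{ij}^3}{h_ih_j}
 -\gamma_{ij}\Big(\frac{\p_i\gamma_{ij}}{h_i^2}+\frac{\p_j\gamma_{ij}}{h_j^2}\Big)
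 +\gamma_{ij}^2\Big(\frac{\p_ih_i}{h_i^3}+\frac{3\,\p_jh_j}{h_j^3}\Big)\\
&+\sum_k\Big\{\frac{\gamma_{ij}\gamma_{ik}\gamma_{jk}}{h_k^2}
 +\frac{\gamma_{ij}^2}{h_k}
  \Big(\frac{\gamma_{jk}}{h_j}-\frac{\gamma_{ik}}{h_i}\Big)\Big\},
\end{align*}
which is \eqref{eq:Gijraw}. The first coefficient $G_i^{(2)}$ is the sum of a
function of $u$ alone and $E_i/(5760\,u_{i,x})$, where
\begin{align*}
E_i={}&\frac{96H_i\,\p_xh_i}{h_i^3}-\frac{7\,\p_ih_i\,\p_xh_i}{h_i^4}
 +\sum_k\Big\{\frac{48\gamma_{ik}H_k\,u_{k,x}}{h_ih_k}
 -\frac{\gamma_{ik}\,\p_xh_i}{h_i^2h_k}
 -\frac{5\gamma_{ik}\,\p_kh_k\,u_{k,x}}{h_ih_k^2}\\
&\qquad+\frac{3h_k\,\p_i\gamma_{ik}\,u_{k,x}}{h_i^3}
 +\frac{\p_x\gamma_{ik}}{h_ih_k}
 +\frac{2\,\p_k\gamma_{ik}\,u_{k,x}}{h_ih_k}
 -\frac{35\gamma_{ik}^2\,u_{k,x}}{h_i^2}\Big\}\\
&-\sum_{k,l}\frac{3h_k\gamma_{il}\gamma_{kl}\,u_{k,x}}{h_ih_l^2}.
\end{align*}
On functions of $u$ we have $\p_x=\sum_ju_{j,x}\p_j$, so $E_i$ is linear in $u_x$.
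Writing $E_i=5760\sum_jK_{ij}(u)\,u_{j,x}$ gives \eqref{eq:shape}, with the term
$j=i$ absorbed in $U_i$. For $j\neq i$, the ten terms of $E_i$ contribute the
following to $5760\,h_i^2K_{ij}$, in order:
\begin{gather*}
96\rho H_i,\qquad -7\rho a_i,\qquad 48\sigma H_j,\qquad -\rho b_i,\qquad
-5\sigma a_j,\qquad 3\frac{h_j}{h_i}\p_i\gamma_{ij},\\
\frac{h_i}{h_j}\p_j\gamma_{ij}+\sigma b_j-\gamma_{ij}^2,\qquad
2\frac{h_i}{h_j}\p_j\gamma_{ij},\qquad -35\gamma_{ij}^2,\qquad
-3\sum_l\gamma_{il}\gamma_{jl}\frac{h_ih_j}{h_l^2}.
\end{gather*}
The seventh uses $\p_j\gamma_{ik}=\gamma_{ij}\gamma_{jk}$ for $k\neq i,j$. The sum
of the ten contributions is \eqref{eq:Kijraw}.

\end{document}
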